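\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Uniqueness Problem for Values of $q$-deformed Markov Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

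\begin{abstract}
We study Frobenius's uniqueness conjecture for $q$-deformed Markov numbers when $q$ is a number instead of a variable. Written as polynomials in $t=q+1+q^{-1}$, any two of them agree at no more than one point of $[3,\infty)$, and they cross transversally there. In particular the conjecture holds to first order at $q=1$: a Markov triple is determined by the number of ideals of its circular fence poset and the variance of their sizes. We also prove that in every number field with at least two archimedean places, uniqueness holds for all Markov numbers simultaneously at almost every integer $q$. On the other hand, it fails on a dense set of positive reals. The classical conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask for which numbers $q$ the $q$-deformed Markov numbers are pairwise distinct. At $q=1$ this is the main open problem on the Markov equation $x^2+y^2+z^2=3xyz$.

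\begin{conj}[Frobenius \cite{frobenius}]\label{conj:frob}
A solution of the Markov equation in positive integers is determined, up to order, by its largest entry.
\end{conj}

The conjecture is known under arithmetic conditions on the largest entry, for instance when it is a prime power. We refer to \cite{aigner} for the history. The solutions are indexed by Christoffel words $w$ in two letters $a,b$, and the conjecture says that different words give different Markov numbers.

Kogiso \cite{kogiso} and Leclere and Morier-Genoud \cite{leclere} deformed the Markov number of $w$ to a polynomial $m_w(q)$. Kantarc\i\ O\u{g}uz \cite{oguz} used rank matrices of oriented posets to show that, for $w\neq a,b$, this polynomial counts the ideals of a circular fence poset by size. Since $m_w(q)$ is symmetric, we can center it and obtain a polynomial $M_w(t)$ in
\[ t=q+1+q^{-1}. \]
This is Kogiso's normalization. The positive reals $q$ correspond to $t\geq 3$, and the classical Markov number is $m_w(1)=M_w(3)$.

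\begin{example}
The first few polynomials are listed below. The last column is the variance of the probability distribution proportional to the coefficients of $m_w(q)$.
\[
\begin{array}{c|c|c|c}
w & \text{coefficients of } m_w(q) & M_w(t) & \text{variance}\\ \hline
a & 1 & 1 & 0\\
b & 1,0,1 & t-1 & 1\\
ab & 1,1,1,1,1 & t^2-t-1 & 2\\
a^2b & 1,2,2,3,2,2,1 & t^3-t^2-2t+1 & 38/13\\
ab^2 & 1,2,4,5,5,5,4,2,1 & t^4-2t^3+t-1 & 110/29
\end{array}
\]
\end{example}

When $q$ is a variable, uniqueness is known. Evans, Jouteur, Morier-Genoud and Ovsienko \cite{ejmo} treat the polynomials above. Labb\'e, Lapointe and Steiner \cite{lls}, following \cite{ll}, treat a different deformation, given by a matrix entry. Neither result says whether two of the polynomials can take the same value at a given $q$.

At $q=1$, some coincidences are excluded by Aigner's monotonicity conjectures, proved in \cite{rs,lptv,llrs} and reproved by convexity in \cite{mcshane}. See \cite{grid} for recent $q$-analogues of such inequalities. In the opposite direction, McShane and Parlier \cite{mp} showed that the geometric form of uniqueness fails on some hyperbolic one-holed tori.

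Our first result describes how any two of the polynomials meet. We write $v\prec w$ if the proportion of the letter $b$ is smaller in $v$ than in $w$. This is a total order on Christoffel words.

\begin{thmn}[\ref{thm:crossing}]
Let $v\prec w$ be Christoffel words. Then $M_w-M_v$ has at most one root in $[3,\infty)$, and its derivative at such a root is positive. A root exists if and only if $M_w(3)\leq M_v(3)$ and $\deg M_w>\deg M_v$.
\end{thmn}

Thus Conjecture \ref{conj:frob} holds to first order: a Christoffel word is determined by its Markov number and the variance in the table (Corollary \ref{cor:variance}). The theorem also confines the possible counterexamples. For $q>0$ the values $M_w(t)$ are pairwise distinct unless $q$ is an algebraic unit and $t$ has no other conjugate in $[3,\infty)$ (Corollary \ref{cor:real}).

Our second result concerns algebraic integers. For a number field $K$, we order the elements of its ring of integers $\mathcal O_K$ by the largest absolute value of their conjugates. \emph{Almost all} means all outside a set of density zero for this ordering.

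\begin{thmn}[\ref{thm:fields}]
Let $K$ be a number field other than $\QQ$ or an imaginary quadratic field. For almost all $q\in\mathcal O_K$, the values $m_w(q)$ are pairwise distinct as $w$ ranges over all Christoffel words. The same holds for the values $M_w(t)$ for almost all $t\in\mathcal O_K$.
\end{thmn}

Here there are no exceptional words and no bound on their length. We stress that we do not prove Conjecture \ref{conj:frob}, and that the rational integers $q\geq 2$ also remain open for $m_w(q)$. Our method needs two real equations, and a rational integer supplies only one. Some arithmetic hypothesis on $q$ is necessary, since counterexamples are dense in the positive reals (Proposition \ref{prop:dense}).

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:lengths} we pass from traces to logarithms of eigenvalues, which are almost additive on the Markov tree. This idea goes back to Zagier \cite{zagier}, and McShane and Rivin \cite{mr} developed its geometric form. The main new step, in Section \ref{sec:monotone}, is that the logarithmic derivative of this length function with respect to $t$ is strictly monotone for $\prec$. We deduce the results on real parameters in Section \ref{sec:real} and treat number fields in Section \ref{sec:fields}. We close with some questions.

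\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Christoffel words}

A \emph{pair} is an ordered pair of words obtained from $(a,b)$ by a sequence of the moves
\[ (u,v)\longrightarrow(u,uv)\quad\text{(left)},\qquad\qquad (u,v)\longrightarrow(uv,v)\quad\text{(right)}. \]
The number of moves is the \emph{depth} of the pair. The left move \emph{keeps} $u$ and the right move keeps $v$. The \emph{Christoffel words} are the words that occur in pairs.

Let $\ell_a(w)$ and $\ell_b(w)$ count the letters of $w$, and set
\[ n_w=\ell_a(w)+2\ell_b(w),\qquad \sigma_w=\ell_b(w)/n_w. \]
Then $v\prec w$ if and only if $\sigma_v<\sigma_w$. Both moves preserve $n_u\ell_b(v)-n_v\ell_b(u)$, so every pair satisfies
\begin{equation}\label{eq:farey}
\sigma_v-\sigma_u=\frac{1}{n_un_v}.
\end{equation}
The pairs of depth $k$ are the consecutive terms of a chain $a=w_0\prec w_1\prec\cdots\prec w_{2^k}=b$, which contains every word that occurs at a smaller depth. In particular any two Christoffel words $v\prec w$ are joined by a chain of pairs.

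\subsection{Traces}

The $q$-deformed Cohn matrices of \cite{leclere} are
\[
[A]_q=\begin{bmatrix} q+q^2&1\\ q&1\end{bmatrix},\qquad
[B]_q=\begin{bmatrix} q+2q^2+q^3+q^4&1+q\\ q+q^2&1\end{bmatrix},
\]
and $m_w(q)=\tr w([A]_q,[B]_q)/(1+q+q^2)$. The matrices $q^{-1}[A]_q$ and $q^{-2}[B]_q$ have determinant $1$. We set
\[ \tau_w=\tr w(q^{-1}[A]_q,q^{-2}[B]_q),\qquad M_w=\tau_w/t, \]
so that
\begin{equation}\label{eq:normal}
m_w(q)=q^{n_w-1}M_w(t).
\end{equation}
Direct computation gives $\tau_a=t$, $\tau_b=t^2-t$ and $\tau_{ab}=\tau_a\tau_b-t$. The trace identity in $\mathrm{SL}_2$ gives
\begin{equation}\label{eq:rec}
\tau_{uuv}=\tau_u\tau_{uv}-\tau_v,\qquad \tau_{uvv}=\tau_{uv}\tau_v-\tau_u .
\end{equation}
Every pair satisfies the deformed Markov equation
\begin{equation}\label{eq:markov}
\tau_u\tau_v\tau_{uv}-\tau_u^2-\tau_v^2-\tau_{uv}^2+4=\kappa,\qquad \kappa:=(t+1)(t-2)^2 .
\end{equation}
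Indeed, it holds for $(a,b)$, and the substitutions \eqref{eq:rec} preserve the left side.

\begin{lemma}\label{lem:basic}
Each $M_w$ is a monic polynomial in $\ZZ[t]$ of degree $n_w-1$, and
\[ \tau_w=t^{n_w}\bigl(1-\ell_b(w)t^{-1}+O_w(t^{-2})\bigr)\qquad\text{as } t\to\infty. \]
For complex $t$ with $|t|\geq3$ we have $|M_w|\geq1$, and every pair satisfies
\begin{equation}\label{eq:growth}
|M_{uv}|\geq\bigl(|t|-\tfrac12\bigr)|M_u||M_v| .
\end{equation}
In particular $|M_w|\geq5$ for $w\neq a,b$.
\end{lemma}

\begin{proof}
The first statement follows by induction from \eqref{eq:rec}, where the degree of the subtracted term is smaller than that of the product by at least two.

For the second, write $M_{uv}=tM_uM_v-\delta$. It suffices to show $|\delta|\leq|M_uM_v|/2$. For $(a,b)$ we have $\delta=1$ and $|M_aM_b|\geq2$. For a pair obtained from $(u,v)$ by one move, $\delta$ is $M_u$ or $M_v$. By induction its absolute value is at most $|M_{uv}|/2.5$, and $uv$ is one of the two words of the new pair.
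\end{proof}

\section{Lengths and Defects}\label{sec:lengths}

In this section and the next, $t\geq3$ is real. A prime denotes the operator $t\,\frac{d}{dt}$. All decimal bounds are rounded in the safe direction.

\begin{defn}
The \emph{length} $\lambda_w>0$ of a Christoffel word is given by $\tau_w=2\cosh\lambda_w$. We set $\psi_w=\lambda_w'/\lambda_w$. The \emph{defect} and the \emph{Wronskian} of a pair $(u,v)$ are
\[
\eps(u,v)=\lambda_u+\lambda_v-\lambda_{uv},\qquad
W(u,v)=\lambda_u\lambda_v'-\lambda_v\lambda_u'=\lambda_u\lambda_v(\psi_v-\psi_u).
\]
\end{defn}

Our aim is to show that all Wronskians are positive. Writing $\eps=\eps(u,v)$, the two moves act by
\begin{align}
W(u,uv)&=W(u,v)+(\eps\lambda_u'-\lambda_u\eps'),\label{eq:left}\\
W(uv,v)&=W(u,v)-(\eps\lambda_v'-\lambda_v\eps').\label{eq:right}
\end{align}
We begin with the initial pair. Write $\alpha=\lambda_a$, $\beta=\lambda_b$ and $d=2\alpha-\beta$.

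\begin{lemma}\label{lem:root}
For all $t\geq3$ the following hold.
\begin{enumerate}
\item $\alpha\leq0.107\,t^2$, $\beta'\leq2.652$ and $\psi_b\leq1.51$.
\item $d>0$ and $\alpha\leq0.557\beta$.
\item $3\leq\kappa'/\kappa\leq2(\alpha'+\beta')$.
\item $W(a,b)\geq0.48/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $p=t^2-t$, we have
\[
\alpha'=\frac{t}{\sqrt{t^2-4}},\qquad \beta'=\frac{2t-1}{t-1}\cdot\frac{p}{\sqrt{p^2-4}} .
\]
Both are positive and decreasing, so $\alpha'\leq1.342$ and $\beta'\leq2.652$. At $t=3$ we have $0.962<\alpha<0.963$ and $\beta>1.762$. This bounds $\psi_b$. It also gives $\alpha'/\alpha<2$, so $\alpha/t^2$ decreases and is at most $0.963/9=0.107$.

(2) We have $\cosh2\alpha-\cosh\beta=(t-2)/2>0$. The mean value theorem gives
\begin{equation}\label{eq:d}
\frac{t-2}{t\sqrt{t^2-4}}\leq d\leq\frac{t-2}{\sqrt{p^2-4}} .
\end{equation}
Now $p^2-4=(t-2)(t^3+t+2)\geq25(t-2)^2$, because $t^3-24t+52>0$ for $t\geq3$. Hence $d\leq1/5$ and $\alpha/\beta\leq\frac12+\frac{0.1}{1.762}<0.557$.

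(3) A computation gives
\begin{equation}\label{eq:ratio}
1-\Bigl(\frac{\beta'}{2\alpha'}\Bigr)^2=\frac{6+11t-4t^2}{4(t^3+t+2)}\leq\frac{3}{128},
\end{equation}
so $\beta'\geq1.976\alpha'$. We have $\kappa'/\kappa=3t^2/((t+1)(t-2))\geq3$, and
\[
\Bigl(\frac{\kappa'}{\kappa\alpha'}\Bigr)^2=\frac{9t^2(t+2)}{(t+1)^2(t-2)}\leq\frac{9t}{t-2}\leq27 .
\]
Thus $\kappa'/\kappa\leq5.2\alpha'\leq2(\alpha'+\beta')$.

(4) We have $W(a,b)=d\alpha'-\alpha d'$, and \eqref{eq:d} gives $t\,d\alpha'\geq t/(t+2)\geq0.6$. For $t\geq3.25$ the expression in \eqref{eq:ratio} is negative, so $d'<0$ and we are done. For $t\leq3.25$ we have $d'\leq0.024\alpha'\leq0.0323$ and $\alpha\leq1.131$. Therefore $t\,\alpha d'<0.12$.
\end{proof}

Next we show that the defect is very small and decreases with $t$.

\begin{lemma}\label{lem:defect}
The defect $\eps$ of any pair $(u,v)$ satisfies
\[
0<\eps\leq\frac{1.24\,\kappa}{\tau_{uv}^2},\qquad
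0\leq-\eps'\leq1.07\,\eps\,(2.37\lambda_u'+2.08\lambda_v'-3).
\]
Consequently $\lambda_w\leq n_w\alpha$ for every Christoffel word $w$.
\end{lemma}

\begin{proof}
Put $x=\lambda_u$ and $y=\lambda_v$. Equation \eqref{eq:markov} factors as
\begin{equation}\label{eq:factor}
\bigl(2\cosh(x+y)-\tau_{uv}\bigr)\bigl(\tau_{uv}-2\cosh(x-y)\bigr)=\kappa .
\end{equation}
Since $\kappa>0$, both factors are positive, so $\eps>0$. Together with $\beta<2\alpha$, this proves the last claim. Substituting $\tau_{uv}=2\cosh(x+y-\eps)$ gives
\begin{equation}\label{eq:sinh}
16\sinh\tfrac{\eps}{2}\,\sinh\bigl(x-\tfrac{\eps}{2}\bigr)\sinh\bigl(y-\tfrac{\eps}{2}\bigr)\sinh\bigl(x+y-\tfrac{\eps}{2}\bigr)=\kappa .
\end{equation}
Equivalently,
\begin{equation}\label{eq:exp}
e^{\eps}-1=\frac{\kappa\,e^{-2\lambda_{uv}}}{\Pi},\qquad
\Pi=(1-e^{\eps-2x})(1-e^{\eps-2y})(1-e^{\eps-2x-2y}).
\end{equation}

By \eqref{eq:growth} we have $x\geq\alpha$, $y\geq\beta$ and $\tau_{uv}\geq\tau_{ab}\geq15$. Hence
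\[ e^{-2x}<0.146,\qquad e^{-2y}<0.0295,\qquad e^{\lambda_{uv}}\geq0.995\,\tau_{uv}. \]
Also $\tau_{uv}\geq\frac56\tau_u\tau_v\geq\frac56e^{x+y}$. So $e^\eps<1.21$ and $\Pi>0.78$. Since $M_{ab}>(t+1)(t-2)$, we have $\kappa/\tau_{uv}^2\leq1/(t^2(t+1))\leq1/36$. Now \eqref{eq:exp} improves the bound to $e^\eps<1.036$. Therefore
\begin{equation}\label{eq:three}
e^{\eps-2x}<0.152,\qquad e^{\eps-2y}<0.031,\qquad e^{\eps-2x-2y}<0.005,
\end{equation}
and $\Pi>0.817$. A second use of \eqref{eq:exp} gives $\eps\leq1.24\kappa/\tau_{uv}^2$.

Let $C_1,C_2,C_3$ be the hyperbolic cotangents of $x-\frac\eps2$, $y-\frac\eps2$ and $x+y-\frac\eps2$. They exceed $1$, and by \eqref{eq:three} they are at most $1.359$, $1.065$ and $1.011$ respectively. The logarithmic derivative of \eqref{eq:sinh} reads
\begin{equation}\label{eq:logder}
-\eps'\cdot\frac{\coth\frac\eps2-C_1-C_2-C_3}{2}=(C_1+C_3)x'+(C_2+C_3)y'-\frac{\kappa'}{\kappa}.
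\end{equation}
The coefficient of $-\eps'$ is at least $1/\eps-1.72$, which exceeds $1/(1.07\eps)$ because $\eps<0.036$.

We claim that $x'\geq\alpha'$, $y'\geq\beta'$ and $\eps'\leq0$. The first two inequalities imply the third, by \eqref{eq:logder} and Lemma \ref{lem:root}(3). The three together give $\lambda_{uv}'\geq\alpha'+\beta'$, so the first two pass to both children of $(u,v)$. The claim follows by induction on depth. Finally, \eqref{eq:logder} and $\kappa'/\kappa\geq3$ give the upper bound on $-\eps'$.
\end{proof}

\section{Monotonicity of the Logarithmic Derivative}\label{sec:monotone}

By Lemma \ref{lem:defect} and \eqref{eq:left}, a left move increases the Wronskian. By \eqref{eq:right}, a right move decreases it by the \emph{loss}
\[ L(u,v)=\eps\lambda_v'-\lambda_v\eps'>0. \]
We have to show that the losses along a path never use up the initial value. The margin is smallest on the Pell branch, which consists of right moves only, so we treat this branch exactly.

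\begin{lemma}\label{lem:pell}
For all $k\geq0$ we have $W(ab^k,b)\geq0.05/t$.
\end{lemma}

\begin{proof}
Solving the linear recurrence given by \eqref{eq:rec}, we find
\[
\tau_{ab^k}=2e^{g}\cosh\bigl((k+\tfrac12)\beta\bigr),\qquad
e^{g}=\frac{t}{2\cosh(\beta/2)}=\frac{t}{\sqrt{t^2-t+2}} .
\]
The difference $\lambda_{ab^k}-(k+\frac12)\beta-g$ is a smooth function of $g$ and $e^{-(2k+1)\beta}$ that vanishes with the second argument. So it tends to $0$ as $k\to\infty$, and so does its derivative. It follows that the decreasing sequence $W(ab^k,b)$ has limit $g\beta'-\beta g'$. Here
\[
g=-\frac12\log\Bigl(1-\frac{t-2}{t^2}\Bigr)\geq\frac{t-2}{2t^2},\qquad g'=\frac{4-t}{2(t^2-t+2)} .
\]
If $t\geq4$, then $g'\leq0$ and $\beta'>2$, so the limit is at least $1/(2t)$.

If $3\leq t\leq4$, then $g\geq1/18$ and $\beta'\geq7/3$. With $p=t^2-t\geq6$, we also have
\[ \beta g'\leq\frac{\log p}{2(p+2)}\leq\frac{\log6}{16}<0.112. \]
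So the limit exceeds $7/54-0.112>0.017>0.05/t$.
\end{proof}

For a pair $(u,v)$ with $n=n_u+n_v$, set
\[ E(u,v)=\frac{n(n-1)}{\tau_{uv}^2}. \]

\begin{lemma}\label{lem:loss}
The quantity $E$ has the following properties.
\begin{enumerate}
\item Every move decreases $E$. A move that keeps a word other than $a$ or $b$ multiplies $E$ by at most $0.0256$.
\item If $\psi_u\leq\psi_b$ and $\psi_v\leq\psi_b$, then $L(u,v)\leq4.1\,\kappa\alpha E(u,v)$.
\item Both $\kappa\alpha E(a,ab)$ and $\kappa\alpha E(ab,b)$ are at most $0.107/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A move replaces $n$ by at most $2n-1$, so it multiplies $n(n-1)$ by less than $4$. If it keeps $w$, it multiplies $\tau_{uv}$ by at least $2.5M_w$, by \eqref{eq:growth}. It remains to recall that $M_w\geq1$, and $M_w\geq5$ for $w\neq a,b$.

(2) If $\psi_w\leq\psi_b$, then Lemmas \ref{lem:root} and \ref{lem:defect} give
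\[ \lambda_w'\leq\psi_b\,n_w\alpha=\beta'\,\frac{\alpha}{\beta}\,n_w\leq1.48\,n_w. \]
Inserting this in Lemma \ref{lem:defect} and using $\psi_v\leq1.51$, we get
\[
L(u,v)=\eps\lambda_v\Bigl(\psi_v-\frac{\eps'}{\eps}\Bigr)\leq\eps\alpha\,n_v(3.76n_u+3.3n_v-1.7).
\]
Moreover,
\[
n_v(3.76n_u+3.3n_v-1.7)\leq3.3\,n\,n_v+0.46\,n_v(n_u-1)\leq3.3\,n(n-1).
\]
The claim follows, since $1.24\cdot3.3<4.1$.

(3) Put $Q=t(t+1)(t-2)$. Then $M_{a^2b}=Q+1$, and \eqref{eq:growth} gives $M_{ab^2}\geq2.5(t-1)M_{ab}\geq\frac53Q$. The two values of $n(n-1)$ are $12$ and $20$. So in both cases $E\leq12/(tQ)^2$, and
\[ \kappa\alpha E\leq\frac{12\alpha}{t^4(t+1)}\leq\frac{12\cdot0.107}{t^2(t+1)}\leq\frac{0.107}{t}. \qedhere \]
\end{proof}

\begin{thm}\label{thm:monotone}
For every $t\geq3$ and all Christoffel words $v\prec w$, we have $\psi_v<\psi_w$.
\end{thm}

\begin{proof}
As $v$ and $w$ are joined by a chain of pairs, it suffices to show that $W(P)>0$ for every pair $P$. We use induction on the depth of $P$. The inductive hypothesis gives $\psi\leq\psi_b$ for all words in pairs of smaller depth. So Lemma \ref{lem:loss}(2) applies to all pairs preceding $P$ on the path from $(a,b)$.

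If this path has no left move, Lemma \ref{lem:pell} applies. Otherwise it starts with $k\geq0$ right moves followed by a left move, which lead to the pair $P_k=(ab^k,ab^{k+1})$. Every later right move keeps a word other than $a$ and $b$. By Lemma \ref{lem:loss}(1) and (2), the losses of these moves add up to at most
\[ \frac{4.1\,\kappa\alpha E(P_k)}{1-0.0256}\leq4.21\,\kappa\alpha E(P_k). \]
Left moves increase $W$, so
\[ W(P)\geq W(ab^k,b)-4.21\,\kappa\alpha E(P_k). \]

For $k=0$, Lemmas \ref{lem:root}(4) and \ref{lem:loss}(3) give
\[ tW(P)\geq0.48-4.21\cdot0.107>0. \]
For $k\geq1$, the move from $(ab^k,b)$ to $P_k$ keeps $ab^k$, so $E(P_k)\leq0.0256\,E(ab,b)$. Lemmas \ref{lem:pell} and \ref{lem:loss}(3) give
\[ tW(P)\geq0.05-4.21\cdot0.0256\cdot0.107>0. \qedhere \]
\end{proof}

\section{Uniqueness for Real Parameters}\label{sec:real}

\begin{thm}\label{thm:crossing}
Let $v\prec w$ be Christoffel words. Then $M_w-M_v$ has at most one root in $[3,\infty)$, and its derivative at such a root is positive. A root exists if and only if $M_w(3)\leq M_v(3)$ and $\deg M_w>\deg M_v$.
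\end{thm}

\begin{proof}
At a root we have $\lambda_v=\lambda_w$, so Theorem \ref{thm:monotone} gives $\lambda_w'>\lambda_v'$. Hence $\tau_w-\tau_v=t(M_w-M_v)$ has positive derivative there, and so does $M_w-M_v$. A polynomial cannot have positive derivative at two consecutive real roots. So there is at most one root in $[3,\infty)$. It exists exactly when $M_w-M_v$ is nonpositive at $3$ and positive for large $t$.

By Lemma \ref{lem:basic}, the sign for large $t$ is positive if $n_w>n_v$ and negative if $n_w<n_v$. If $n_w=n_v$, then $\ell_b(w)>\ell_b(v)$, and the sign is again negative.
\end{proof}

\begin{example}
The words $a^{12}b\prec ab^7$ have Markov numbers $196418$ and $195025$. Their polynomials have degrees $13$ and $14$. So they agree at exactly one $t>3$.
\end{example}

\begin{corollary}\label{cor:variance}
A Christoffel word $w$ is determined by $m_w(1)$ together with the variance of the distribution proportional to the coefficients of $m_w(q)$. For $w\neq a,b$, these are the number of ideals of the circular fence poset of $w$ and the variance of the size of a uniformly chosen ideal.
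\end{corollary}

\begin{proof}
By \eqref{eq:normal}, $m_w(e^\theta)=e^{(n_w-1)\theta}M_w(1+2\cosh\theta)$. Differentiating the logarithm twice at $\theta=0$ shows that the variance is $2\frac{dM_w}{dt}(3)/M_w(3)$. Two words with the same data would therefore give a double root at $t=3$, contrary to Theorem \ref{thm:crossing}. The interpretation by ideals is the model of \cite{oguz}.
\end{proof}

\begin{corollary}\label{cor:real}
Let $q>0$, let $t=q+1+q^{-1}$, and let $v\neq w$ be Christoffel words.
\begin{enumerate}
\item If $M_v(t)=M_w(t)$, then $q$ is an algebraic unit and $t$ has no other conjugate in $[3,\infty)$. In particular the values $M_w(t)$ are pairwise distinct for every positive rational $q\neq1$.
\item If $m_v(q)=m_w(q)$ and $q\neq1$, then $q$ is an algebraic integer that is not conjugate to $q^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $n_v\neq n_w$, by Theorem \ref{thm:crossing} and \eqref{eq:normal}. So $M_v-M_w$ and $m_v-m_w$ are integer polynomials with leading coefficient $\pm1$.

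In case (1) it follows that $t$ is an algebraic integer, and then $q$ is a unit because $q^2-(t-1)q+1=0$. Every conjugate of $t$ is also a root of $M_v-M_w$, so only one of them lies in $[3,\infty)$.

In case (2) it follows that $q$ is an algebraic integer. If $q^{-1}$ were a conjugate, we would also have $m_v(q^{-1})=m_w(q^{-1})$. Since $m_w(q^{-1})=q^{2-2n_w}m_w(q)$, this forces $q=1$.
\end{proof}

Exceptional parameters nevertheless occur everywhere. The following is a version of the intermediate value argument of McShane and Parlier \cite{mp}. At $q=1$, by contrast, the two branches in question share only the value at $ab$ \cite{brs}.

\begin{prop}\label{prop:dense}
Every open interval of positive reals contains a number $q$ with $m_{a^ib}(q)=m_{ab^j}(q)$ for some $i,j\geq2$. The same holds with $M_w(q+1+q^{-1})$ in place of $m_w(q)$.
\end{prop}

\begin{proof}
Let $f_w=\log(q^{sn_w}\tau_w)$, where $s=1$ for the first claim and $s=0$ for the second. By \eqref{eq:rec} and \eqref{eq:growth},
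\[ f_{a^ib}/i\longrightarrow\alpha+s\log q>0,\qquad f_{ab^j}/j\longrightarrow\beta+2s\log q. \]
The ratio of the second limit to the first is $2-d/(\alpha+s\log q)$. It is real analytic in $q>0$, is smaller than $2$, and tends to $2$ as $q\to\infty$. So it takes different values at some two points of the given interval. Fix a rational number strictly between these values, and let $i,j\to\infty$ with $i/j$ equal to that number. Eventually $f_{a^ib}-f_{ab^j}$ has opposite signs at the two points, so it vanishes between them.
\end{proof}

\begin{rmk}
Theorem \ref{thm:crossing} does not extend to $[2,\infty)$. At $t=2$ every $\tau_w$ equals $2$. Differentiating \eqref{eq:rec} there gives the parallelogram law, so $\frac{d\tau_w}{dt}(2)=\ell_a^2+3\ell_a\ell_b+3\ell_b^2$. This equals $91$ for both $a^8b$ and $ab^5$, and hence $M_{a^8b}-M_{ab^5}$ has a multiple root at $2$.
\end{rmk}

\section{Uniqueness in Number Fields}\label{sec:fields}

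A coincidence at an algebraic parameter repeats at all of its conjugates. We now use two conjugates in the way we used a value and a derivative above. They may be complex, but we take them large, so rough estimates suffice. All implied constants in this section are absolute. For $|q|>1$ set
\[ h(q)=\frac{\re(1/q)}{\log|q|}. \]

\begin{prop}\label{prop:two}
There are constants $R$ and $C$ with the following property. Let $q_1,q_2$ be complex numbers of absolute value at least $R$, and suppose that
\[ |h(q_1)-h(q_2)|\geq C\omega,\qquad\text{where }\ \omega=|q_1|^{-2}+|q_2|^{-2}. \]
Put $t_i=q_i+1+q_i^{-1}$. Then both $w\mapsto(m_w(q_1),m_w(q_2))$ and $w\mapsto(M_w(t_1),M_w(t_2))$ are injective on Christoffel words.
\end{prop}

\begin{proof}
Take $s=1$ for the first map and $s=0$ for the second. We have to show that $w$ is determined by the values of $q^{sn_w}\tau_w$ at $q_1$ and $q_2$.

\emph{Defects.} First consider a single $q$ with $|q|\geq R$, where $R$ is large. Write $\tau_w=\mu_w+\mu_w^{-1}$ with $|\mu_w|>1$, and set $\lambda_w=\log|\mu_w|$. Then
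\begin{equation}\label{eq:approx}
\lambda_w=\log|\tau_w|+O(|\tau_w|^{-2}).
\end{equation}
For a pair $(u,v)$ put $\nu=\mu_u\mu_v$. The factorization \eqref{eq:factor} becomes
\[
(\nu-\mu_{uv})\Bigl(1-\frac{1}{\nu\mu_{uv}}\Bigr)\Bigl(\tau_{uv}-\frac{\mu_u}{\mu_v}-\frac{\mu_v}{\mu_u}\Bigr)=\kappa .
\]
The middle factor has absolute value at least $1/2$. By \eqref{eq:growth}, the last has absolute value at least $|\tau_{uv}|/2$. Hence $\nu/\mu_{uv}=1+O(|q|^3|\tau_{uv}|^{-2})$, and
\[ \eps(u,v)=\lambda_u+\lambda_v-\lambda_{uv}=O(|q|^3|\tau_{uv}|^{-2}). \]
The quantity $n_{uv}|\tau_{uv}|^{-2}$ is $O(|q|^{-6})$ at $(a,b)$, and each move at least halves it. So along any path of pairs starting at $(a,b)$, and for any Christoffel word $w$,
\begin{equation}\label{eq:sum}
\sum n_{uv}|\eps(u,v)|=O(|q|^{-3}),\qquad n_w|\tau_w|^{-2}=O(|q|^{-2}).
\end{equation}

Normalize the lengths by
\[ F_w(q)=\frac{\lambda_w+s\,n_w\log|q|}{\lambda_a+s\log|q|}. \]
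The denominator is $(1+s)\log|q|+O(|q|^{-1})$. By \eqref{eq:approx},
\[ 2\lambda_a-\lambda_b=-\log|1-t^{-1}|+O(|q|^{-2})=\re(1/q)+O(|q|^{-2}). \]
Therefore
\begin{equation}\label{eq:F}
F_a=1,\qquad F_b=2-\frac{h(q)}{1+s}+O(|q|^{-2}),\qquad |F_{uv}-F_u-F_v|\leq|\eps(u,v)|.
\end{equation}
Thus $F_{uv}/n_{uv}$ differs by at most $|\eps(u,v)|$ from a convex combination of $F_u/n_u$ and $F_v/n_v$. By \eqref{eq:sum}, we get $n_w/2\leq F_w\leq2n_w$ for all $w$ when $R$ is large.

\emph{Two parameters.} We may assume $h(q_1)>h(q_2)$. Set
\[ V(v,w)=F_v(q_1)F_w(q_2)-F_w(q_1)F_v(q_2). \]
By \eqref{eq:F}, a move from $(u,v)$ changes $V$ by at most $2n_{uv}$ times the sum of the absolute values of the two defects. So \eqref{eq:sum} shows that every pair satisfies
\[ V(u,v)=V(a,b)+O(\omega)=\frac{h(q_1)-h(q_2)}{1+s}+O(\omega)\geq\frac{C\omega}{4}, \]
provided $C$ is large. Put $\rho_w=F_w(q_2)/F_w(q_1)$. By \eqref{eq:farey}, every pair satisfies
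\[ \rho_v-\rho_u\geq\frac{C\omega}{16\,n_un_v}=\frac{C\omega}{16}(\sigma_v-\sigma_u). \]
Now let $v\prec w$ be arbitrary. We sum this inequality along a chain of pairs from $v$ to $w$. Since $\sigma_w-\sigma_v\geq1/(n_vn_w)$, we obtain
\begin{equation}\label{eq:lower}
V(v,w)=F_v(q_1)F_w(q_1)(\rho_w-\rho_v)\geq\frac{C\omega}{64}.
\end{equation}

Suppose that $q^{sn_v}\tau_v=q^{sn_w}\tau_w$ at both parameters. By \eqref{eq:approx}, the differences $e_i=F_w(q_i)-F_v(q_i)$ are $O(|\tau_v(t_i)|^{-2}+|\tau_w(t_i)|^{-2})$. Let $u$ be whichever of $v,w$ has the smaller $n_u$. Then \eqref{eq:sum} gives
\[ V(v,w)=F_u(q_1)e_2-F_u(q_2)e_1=O(\omega). \]
This contradicts \eqref{eq:lower} when $C$ is large.
\end{proof}

\begin{thm}\label{thm:fields}
Let $K$ be a number field other than $\QQ$ or an imaginary quadratic field. For almost all $q\in\mathcal O_K$, the values $m_w(q)$ are pairwise distinct as $w$ ranges over all Christoffel words. The same holds for the values $M_w(t)$ for almost all $t\in\mathcal O_K$.
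\end{thm}

\begin{proof}
The field $K$ has two embeddings $\iota_1,\iota_2$ into $\mathbb C$ that are neither equal nor complex conjugate. Let $\mathcal B$ be the set of points of $K\otimes\mathbb R$ whose coordinates at all archimedean places have absolute value at most $1$. The lattice points of $H^{-1}\mathcal O_K$ equidistribute in $\mathcal B$ as $H\to\infty$.

Write $\xi_1,\xi_2$ for the coordinates given by $\iota_1,\iota_2$. They vary independently, so the closed subset of $\mathcal B$ on which
\[ \xi_1\xi_2=0\qquad\text{or}\qquad\re(1/\xi_1)=\re(1/\xi_2) \]
has measure zero. Let $\mathcal B'\subset\mathcal B$ be a finite union of closed boxes that avoids this subset. Its measure can be taken arbitrarily close to that of $\mathcal B$.

Let $x\in\mathcal O_K$ with $\xi=x/H\in\mathcal B'$, and let $q_i=\iota_i(x)+O(1)$. As $H\to\infty$, uniformly in $x$,
\[ H\log H\,\bigl(h(q_1)-h(q_2)\bigr)=\re(1/\xi_1)-\re(1/\xi_2)+o(1), \]
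while $H^2\omega$ stays bounded. So Proposition \ref{prop:two} applies to all these $x$ once $H$ is large.

For the first claim take $q_i=\iota_i(x)$. For the second take $q_i$ to be the large root of $q+1+q^{-1}=\iota_i(x)$. The polynomials have integer coefficients, so a coincidence at $x$ would persist under both embeddings, which the proposition excludes. Letting $\mathcal B'$ exhaust $\mathcal B$ in measure completes the proof.
\end{proof}

\section{Comments and Further Directions}

\begin{itemize}
\item \textbf{Rational integers:} By Theorem \ref{thm:crossing}, the graphs of the $M_w$ over $[3,\infty)$ meet pairwise at most once, like straight lines. Conjecture \ref{conj:frob} says that no crossing lies over $t=3$. We do not know a single integer $t\geq3$ over which there is no crossing. It would be interesting to decide whether Theorem \ref{thm:fields} holds for $K=\QQ$.

\item \textbf{Multiple crossings:} The coincidences of Proposition \ref{prop:dense} involve two words. Can three of the polynomials $M_w$ agree at some $t\geq3$? A negative answer would show that no integer is the largest entry of more than two Markov triples.

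\item \textbf{Coefficients:} Theorem \ref{thm:crossing} suggests a combinatorial refinement. Center the rank sequences of two of the circular fence posets of \cite{oguz} and subtract one from the other. Does the difference change sign at most once on each side of the center?
\end{itemize}

\end{document}
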